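\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\title{On a Conjecture Regarding Skew Starters in Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It has been conjectured that $\Z/n\Z$ has a skew starter whenever $n>5$ is coprime to $6$. Chen, Ge and Zhu constructed such starters when $5\nmid n$ or $25\mid n$. The orders exactly divisible by $5$ remained open, since $\Z/5\Z$ has no skew starter to which a product construction could be applied. We prove the conjecture for every $n$. Adapting a method that Sawhney and Stoner used for permutations destroying arithmetic progressions, we glue together maps on the five cosets of $\Z/p\Z$ in $\Z/5p\Z$ and repair the remaining defect with one switch. The construction is explicit and needs no computer verification. We also determine which abelian groups with no element of order $9$ have a skew starter.
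\end{abstract}

\maketitle

\section{Background}
Starters are a classical tool for constructing Room squares and one-factorizations; see the survey of Dinitz and Stinson \cite{DS}. All groups below are finite, abelian and of odd order, and $G^*$ denotes $G\setminus\{0\}$.

\begin{defn}
A \emph{starter} in a nontrivial group $G$ is a partition of $G^*$ into pairs $\{x,y\}$ such that the differences $\pm(x-y)$ list each element of $G^*$ exactly once. It is \emph{strong} if the sums $x+y$ are distinct and nonzero, and \emph{skew} if the elements $\pm(x+y)$ list each element of $G^*$ exactly once.
\end{defn}

Every skew starter is strong, and a skew starter in $G$ generates a skew Room square of side $|G|$. Wallis and Mullin \cite{WM} showed that $\Z/n\Z$ has no skew starter when $3\mid n$, and $\Z/5\Z$ has none by inspection. The conjecture that there are no other cyclic exceptions has been open for decades. We refer to \cite{DS,CGZ} and to Stinson's account \cite{Stinson} for its history.

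\begin{conj}\label{conj}
If $n>5$ and $\gcd(n,6)=1$, then $\Z/n\Z$ has a skew starter.
\end{conj}

Prime orders are covered by the following theorem. It is due to Mullin and Nemeth \cite{MN} when $q-1$ is not a power of $2$. The other values of $q$ are the Fermat primes $q\ge17$, which were treated by Chong and Chan \cite{CC}; see Lins and Schellenberg \cite{LS} for a short proof.

\begin{thm}\label{fields}
If $q\notin\{3,5,9\}$ is an odd prime power, then the additive group of $\F_q$ has a skew starter.
\end{thm}

For composite orders, the most general result we know of is that of Chen, Ge and Zhu \cite{CGZ}, discussed further in \cite{Stinson}.

\begin{thm}\label{known}
Let $n>1$ be coprime to $6$. If $5\nmid n$ or $25\mid n$, then $\Z/n\Z$ has a skew starter.
\end{thm}

Some individual orders outside this range, such as $35$, are also known, but the family $n=5p$ with $p$ prime has been the obstacle to Conjecture \ref{conj}. The parallel conjecture of Horton \cite{Horton} on strong starters was recently proved by Wang, Feng, Liu and Sun \cite{WFLS}. That theorem does not give skew starters, which must cover the sums exactly as well as the differences. Our main result settles the skew problem for all cyclic groups.

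\begin{thm}\label{main}
Let $n>1$ be odd. Then $\Z/n\Z$ has a skew starter if and only if $3\nmid n$ and $n\ne5$.
\end{thm}

The proof uses Theorem \ref{fields} but not Theorem \ref{known}. In Section \ref{sec:abelian} we extend the classification to all abelian groups with no element of order $9$, and in particular to all abelian groups of order coprime to $6$.

\section{Preliminary Reductions}
Let $\cS$ be a list of pairs in $G$. The \emph{entries}, \emph{sums} and \emph{differences} of $\cS$ are the multisets obtained by recording, for each $\{x,y\}\in\cS$, the two elements $x,y$, the two elements $\pm(x+y)$, and the two elements $\pm(x-y)$, respectively. Thus $\cS$ is a skew starter precisely when all three multisets equal $G^*$. Unions and equalities involving them always respect multiplicity, and repeated signs $\pm$ are chosen independently.

We begin with the known obstructions, including their proofs for completeness.

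\begin{lemma}\label{necessary}
If $G\cong\Z/5\Z$, or if the Sylow $3$-subgroup of $G$ is cyclic and nontrivial, then $G$ has no skew starter.
\end{lemma}
\begin{proof}
The only starter in $\Z/5\Z$ is $\{1,4\},\{2,3\}$, and its sums are zero. In the second case there is a surjection $\phi:G\to\Z/N\Z$, with $N=3^k>1$, whose kernel has order $m$ coprime to $3$. In $\Z/N\Z$ we have
\[S:=\sum_{g\in G}\phi(g)^2=m\cdot\frac{(N-1)N(2N-1)}{6}\ne0,\]
because the integer displayed is exactly divisible by $3^{k-1}$. Summing the identity
\[2\phi(x+y)^2+2\phi(x-y)^2=4\phi(x)^2+4\phi(y)^2\]
over the pairs of a skew starter would give $2S=4S$, a contradiction.
\end{proof}

Next we need the standard product construction; compare \cite[Lemma 2.3]{CGZ}.

\begin{thm}\label{product}
Let $K$ be a subgroup of $G$ with $\gcd(|K|,6)=1$. If $K$ and $G/K$ have skew starters, then so does $G$.
\end{thm}
\begin{proof}
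For each pair $\{x+K,y+K\}$ of the starter in $G/K$, fix representatives $x,y$ and take the pairs $\{x+k,y+2k\}$ for $k\in K$. Multiplication by $2$ and by $3$ permutes $K$. So these pairs have entries $(x+K)\cup(y+K)$, sums $\pm(x+y)+K$ and differences $\pm(x-y)+K$. Altogether the entries, sums and differences each equal $G\setminus K$. Now add the starter in $K$.
\end{proof}

\begin{thm}\label{reduction}
Theorem \ref{main} follows once $\Z/n\Z$ is shown to have a skew starter for $n=25$, for $n=125$, and for $n=5p$ with $p\ge7$ prime.
\end{thm}
\begin{proof}
By Lemma \ref{necessary}, only existence has to be proved. We use induction on $n>5$ coprime to $6$, the primes being covered by Theorem \ref{fields}. Suppose that $n$ is neither prime nor one of the listed orders. If $n$ has a prime factor $p\ge7$, then $n/p>5$. Otherwise $n=5^a$ with $a\ge4$, and $n/25>5$. In either case the group has a subgroup $K$ whose order and index both exceed $5$, and Theorem \ref{product} applies.
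\end{proof}

Our plan for these orders comes from Sawhney and Stoner \cite{SS}, who built on work of Elkies and Swaminathan \cite{ES}. For permutations destroying arithmetic progressions they met the same difficulty: a product theorem is available, but a few small factors do not carry the required object. They glued maps $x\mapsto t/x$ on the cosets of $\Z/p\Z$ and treated a bounded number of exceptional points separately. For the order $2p$ they arranged that a single defect survived, and removed it by a transposition. We follow this plan with affine maps on the cosets. Choosing a primitive root will take the place of their character sum estimates.

The first of our two tools does the gluing. Call an automorphism $\theta$ of a group $K$ \emph{admissible} if $1+\theta$ and $1-\theta$ are also automorphisms. A \emph{half-system} of $K$ is a subset $T\subset K^*$ containing exactly one of $k,-k$ for each $k\in K^*$.

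\begin{lemma}\label{blocks}
Let $K$ be a subgroup of $G$, with an admissible automorphism $\theta$ and a half-system $T$. For $A,B\in G$, let $\cB(A,B)$ consist of the four pairs
\begin{gather*}
\{A+k,\ B+\theta k\},\qquad \{-A+k,\ -B+\theta k\},\\
\{A-k,\ -B-\theta k\},\qquad \{-A-k,\ B-\theta k\}
\end{gather*}
for every $k\in T$. The entries of $\cB(A,B)$ are $(\pm A+K^*)\cup(\pm B+K^*)$. Its sums and its differences are each
\[(\pm(A+B)+K^*)\cup(\pm(A-B)+K^*).\]
\end{lemma}
\begin{proof}
For a fixed $k$, the four pairs have
\begin{align*}
\text{entries}\quad&\pm A\pm k, &&\pm B\pm\theta k,\\
\text{sums}\quad&\pm(A+B)\pm(1+\theta)k, &&\pm(A-B)\pm(1+\theta)k,\\
\text{differences}\quad&\pm(A+B)\pm(1-\theta)k, &&\pm(A-B)\pm(1-\theta)k.
\end{align*}
As $k$ runs through $T$, each of $\pm k$, $\pm\theta k$, $\pm(1+\theta)k$ and $\pm(1-\theta)k$ runs once through $K^*$.
\end{proof}

So $\cB(A,B)$ misses just one point in each coset that it uses. The second tool is a switch which supplies those points.

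\begin{lemma}\label{switch}
Given $A,B\in G$, put
\begin{equation}\label{XYCD}
X=2A-B,\qquad Y=A+2B,\qquad C=-2A-B,\qquad D=A-2B,
\end{equation}
and let $\cW$ consist of the pairs $\{A,C\}$, $\{-B,D\}$, $\{-A,X\}$, $\{B,Y\}$. Replacing the pair $\{C,D\}$ by $\cW$ in a list of pairs loses no entries, sums or differences, and adds exactly the
\begin{align*}
\text{entries}\quad&\pm A,\ \ \pm B,\ \ X,\ \ Y,\\
\text{sums}\quad&\pm(A+B),\ \ \pm(A-B),\ \ \pm(X-Y),\\
\text{differences}\quad&\pm(A+B),\ \ \pm(A-B),\ \ \pm(X+Y).
\end{align*}
\end{lemma}
\begin{proof}
The assertion about entries is immediate. The other two are read off from the following table, in which sums and differences are given up to sign.
\[
\begin{array}{c|c|c}
\text{pair}&\text{sum}&\text{difference}\\ \hline
\{A,C\}&A+B&3A+B=X+Y\\
\{-B,D\}&A-3B=X-Y&A-B\\
\{-A,X\}&A-B&3A-B=D-C\\
\{B,Y\}&A+3B=-(C+D)&A+B
\end{array}
\qedhere
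\]
\end{proof}

\section{Skew Starters for $\Z/5p\Z$}
In Lemma \ref{switch} the new entries $X,Y$ come with the \emph{sums} $\pm(X-Y)$ and the \emph{differences} $\pm(X+Y)$. This is the opposite of what the pair $\{X,Y\}$ would contribute. We therefore fill the subgroup with a structure that has the matching defect.

\begin{defn}
Let $X,Y\in K$ be such that $X$, $Y$, $X+Y$ and $X-Y$ are nonzero. A \emph{twisted starter of type $(X,Y)$} in $K$ is a list of pairs with entries $K^*\setminus\{X,Y\}$, sums $K^*\setminus\{\pm(X-Y)\}$ and differences $K^*\setminus\{\pm(X+Y)\}$.
\end{defn}

\begin{lemma}\label{glue}
Let $K$ be a subgroup of index $5$ in $G$, and let $\cT$ be a twisted starter of type $(X,Y)$ in $K$. Suppose that
\begin{enumerate}
\item[(i)] $\theta(X+Y)=Y-X$ for some admissible automorphism $\theta$ of $K$;
\item[(ii)] $5A=2X+Y$ for some $A\in G\setminus K$.
\end{enumerate}
Then $G$ has a skew starter.
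\end{lemma}
\begin{proof}
Put $B=2A-X$. Then $2A-B=X$ and $A+2B=5A-2X=Y$, so our notation agrees with \eqref{XYCD}. Define $C$ and $D$ as in that equation.

Modulo $K$ we have $B\equiv2A$, $A+B\equiv3A$ and $A-B\equiv-A$. Hence $\pm A,\pm B$ represent the four nonzero cosets of $K$, and so do $\pm(A+B),\pm(A-B)$. Choose a half-system $T$ of $K$ containing $k_0=-(X+Y)$, and form $\cB(A,B)$ using $\theta$ and $T$. By Lemma \ref{blocks}, the list $\cB(A,B)\cup\cT$ has
\begin{align*}
\text{entries}\quad&G^*\setminus\{\pm A,\ \pm B,\ X,\ Y\},\\
\text{sums}\quad&G^*\setminus\{\pm(A+B),\ \pm(A-B),\ \pm(X-Y)\},\\
\text{differences}\quad&G^*\setminus\{\pm(A+B),\ \pm(A-B),\ \pm(X+Y)\}.
\end{align*}
By (i) we have $\theta k_0=X-Y$, and therefore
\[A+k_0=A-(3A+B)=C,\qquad B+\theta k_0=B+(A-3B)=D.\]
So $\{C,D\}$ belongs to $\cB(A,B)$. By Lemma \ref{switch}, replacing it with $\cW$ supplies exactly the missing entries, sums and differences.
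\end{proof}

Twisted starters are easy to find in fields, even in the fields of orders $5$ and $9$ which Theorem \ref{fields} excludes.

\begin{lemma}\label{twisted}
Let $q\ge5$ be an odd prime power, let $g$ be a primitive element of $\F_q$, and let $X\in\F_q^*$. Then $\F_q$ has a twisted starter of type $(X,gX)$, and condition (i) of Lemma \ref{glue} holds for it.
\end{lemma}
\begin{proof}
Put $Y=gX$ and $m=(q-1)/2$. Since $q\ge5$, we have $g\ne\pm1$, so $X\pm Y\ne0$. Take the pairs
\[\{-g^jX,\ g^{j+1}X\},\qquad 1\le j\le m-1.\]
As $-1=g^m$, their entries are the elements $g^iX$ with $2\le i\le 2m-1$. These are all the nonzero elements except $X$ and $Y$. Their sums are $\pm g^j(g-1)X$ and their differences are $\pm g^j(g+1)X$. The elements $\pm g^j$ with $0\le j\le m-1$ exhaust $\F_q^*$, so the only missing sums and differences are those for $j=0$. These are $\pm(X-Y)$ and $\pm(X+Y)$, respectively.

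Finally, let $\theta$ be multiplication by $(g-1)/(g+1)$. It sends $X+Y$ to $Y-X$. It is admissible because $1+\theta$ and $1-\theta$ are multiplication by $2g/(g+1)$ and $2/(g+1)$.
\end{proof}

\begin{thm}\label{fiveq}
Let $q\ge7$ be an odd prime power not divisible by $5$. Then $\Z/5\Z\times\F_q$ has a skew starter. In particular, $\Z/5p\Z$ has one for every prime $p\ge7$.
\end{thm}
\begin{proof}
Take $K=\{0\}\times\F_q$ with a twisted starter from Lemma \ref{twisted}. Condition (ii) of Lemma \ref{glue} holds with $A=(1,(2X+Y)/5)$.
\end{proof}

To illustrate, take $G=\Z/35\Z$, $g=3$ and $X=15$. Then $Y=10$, $A=1$, $B=22$ and $\{C,D\}=\{11,27\}$. With $T=\{10,20,30\}$ the construction gives
\begin{align*}
\cB(A,B)\setminus\{\{C,D\}\}:\quad&\{9,18\},\{26,8\},\{24,17\},\{21,32\},\{19,23\},\{16,3\},\\
&\{14,12\},\{31,2\},\{29,28\},\{6,33\},\{4,7\},\\
\cW:\quad&\{1,11\},\{13,27\},\{34,15\},\{22,10\},\\
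\cT:\quad&\{25,30\},\{5,20\}.
\end{align*}

\section{Skew Starters for $\Z/25\Z$ and $\Z/125\Z$}
These two orders are already contained in Theorem \ref{known}. Since Lemma \ref{glue} does not require $K$ to be a direct factor, it handles them as well.

\begin{lemma}\label{powers}
The groups $\Z/25\Z$ and $\Z/125\Z$ have skew starters.
\end{lemma}
\begin{proof}
\emph{Case 1.} $G=\Z/25\Z$. Identify $K=5G$ with $\F_5$ and apply Lemma \ref{twisted} with $g=2$. Then $2X+Y=4X$ is a nonzero element of $K$, so it equals $5A$ for some $A\in G$. As $5K=0$, we have $A\notin K$, and Lemma \ref{glue} applies.

\emph{Case 2.} $G=\Z/125\Z$. Consider the following eleven pairs in $\Z/25\Z$. Their sums and differences are listed up to sign.
\[
\begin{array}{c|c|c@{\qquad\qquad}c|c|c}
\text{pair}&\text{sum}&\text{diff.}&\text{pair}&\text{sum}&\text{diff.}\\ \hline
\{-12,5\}&7&8&\{-9,-7\}&9&2\\
\{-8,-5\}&12&3&\{-10,9\}&1&6\\
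\{-2,8\}&6&10&\{-6,10\}&4&9\\
\{2,3\}&5&1&\{6,11\}&8&5\\
\{-3,1\}&2&4&\{-11,-4\}&10&7\\
\{-1,12\}&11&12&&&
\end{array}
\]
They miss only the entries $7,4$, the sums $\pm3$ and the differences $\pm11$, so they form a twisted starter of type $(7,4)$. Multiplication by $2$ is admissible, and $2(7+4)\equiv4-7\pmod{25}$, which is condition (i). Now identify $\Z/25\Z$ with $K=5G$ by $k\mapsto5k$. In $G$ we have $X=35$ and $Y=20$, so $2X+Y=90$, and condition (ii) holds with $A=18\notin K$.
\end{proof}

Theorem \ref{reduction}, Theorem \ref{fiveq} and Lemma \ref{powers} together prove Theorem \ref{main}.

\section{Application to Finite Abelian Groups}\label{sec:abelian}
The same tools apply to noncyclic groups. We first treat the orders coprime to $6$.

\begin{thm}\label{coprime}
Every abelian group $G$ with $|G|>5$ and $\gcd(|G|,6)=1$ has a skew starter.
\end{thm}
\begin{proof}
An abelian group has a subgroup of every order dividing its own. So the induction in Theorem \ref{reduction} leaves only the groups of order $p$, $5p$, $25$ and $125$, where $p\ge7$ is prime. The cyclic ones are covered by Theorem \ref{main}. The groups $(\Z/5\Z)^2$ and $(\Z/5\Z)^3$ are covered by Theorem \ref{fields}.

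This leaves $G=\Z/25\Z\times\Z/5\Z$. Let $K=\{x\in G:5x=0\}$, a subgroup of index $5$, and identify it with $\F_{25}$. Choose any $A\notin K$, so that $5A\in K^*$. A primitive element $g$ of $\F_{25}$ does not lie in $\F_5$, and hence $g\ne-2$. Apply Lemma \ref{twisted} with $X=5A/(2+g)$. Then $2X+Y=5A$, and Lemma \ref{glue} gives the starter.
\end{proof}

The group $(\Z/3\Z)^2$ does not even have a strong starter \cite{Horton}, so it is a second factor to which Theorem \ref{product} cannot be applied. Here the gluing leaves two defects, and one switch cancels them against each other.

\begin{lemma}\label{nine}
If $\gcd(|K|,6)=1$ and $K$ has a skew starter, then so does $G=(\Z/3\Z)^2\times K$.
\end{lemma}
\begin{proof}
Let $e_1,e_2$ be a basis of $(\Z/3\Z)^2$, choose $a\in K^*$, and put $A=(e_1,a)$ and $B=(e_2,-3a)$. The elements in \eqref{XYCD} are
\begin{align*}
X&=(-e_1-e_2,\ 5a), & Y&=(e_1-e_2,\ -5a),\\
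C&=(e_1-e_2,\ a), & D&=(e_1+e_2,\ 7a).
\end{align*}
Thus $\pm A,\pm B,\pm X,\pm Y$ represent the eight nonzero cosets of $K$. Since $X+Y\equiv B$ and $X-Y\equiv A$ modulo $K$, so do $\pm A\pm B$ and $\pm X\pm Y$.

Let $\theta$ be multiplication by $2$, which is admissible on $K$, and choose a half-system containing $k_0=6a$. Take the union of $\cB(A,B)$, $\cB(Y,-X)$, a skew starter in $K$, and the single pair $\{-X,-Y\}$. That last pair has sums $\pm(X+Y)$ and differences $\pm(X-Y)$. By Lemma \ref{blocks}, the union therefore has
\begin{align*}
\text{entries}\quad&G^*\setminus\{\pm A,\ \pm B,\ X,\ Y\},\\
\text{sums}\quad&G^*\setminus\{\pm(A+B),\ \pm(A-B),\ \pm(X-Y)\},\\
\text{differences}\quad&G^*\setminus\{\pm(A+B),\ \pm(A-B),\ \pm(X+Y)\}.
\end{align*}
Moreover $\{C,D\}=\{Y+k_0,\,-X+\theta k_0\}$ belongs to $\cB(Y,-X)$. Replacing it with $\cW$ gives a skew starter by Lemma \ref{switch}.
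\end{proof}

\begin{thm}\label{abelian}
Let $G$ be a nontrivial abelian group of odd order with no element of order $9$. Then $G$ has a skew starter if and only if its Sylow $3$-subgroup does not have order $3$ and $G$ is isomorphic to neither $\Z/5\Z$ nor $(\Z/3\Z)^2$.
\end{thm}
\begin{proof}
Necessity follows from Lemma \ref{necessary} and the remark before Lemma \ref{nine}. For sufficiency, write $G=(\Z/3\Z)^k\times K$ with $\gcd(|K|,6)=1$ and $k\ne1$. The case $k=0$ is Theorem \ref{coprime}, so assume $k\ge2$.

\emph{Case 1.} $|K|=1$. Then $k\ge3$, and Theorem \ref{fields} applies.

\emph{Case 2.} $|K|=5$. Apply Theorem \ref{fiveq} with $q=3^k$.

\emph{Case 3.} $|K|>5$. Then $K$ has a skew starter by Theorem \ref{coprime}. For $k=2$ use Lemma \ref{nine}, and for $k\ge3$ use Theorems \ref{fields} and \ref{product}.
\end{proof}

\section{Conclusion}
Conjecture \ref{conj} is true, and the cyclic groups with a skew starter are exactly those of order greater than $5$ and coprime to $6$. Theorem \ref{abelian} and Lemma \ref{necessary} decide the same question for every abelian group whose Sylow $3$-subgroup is elementary abelian or cyclic. We have not classified the remaining groups. For instance, our constructions do not reach $\Z/3\Z\times\Z/3^k\Z$ for $k\ge2$. This suggests the following problem.

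\begin{prob}
Let $G$ be an abelian group of odd order whose Sylow $3$-subgroup is noncyclic and has an element of order $9$. Must $G$ have a skew starter?
\end{prob}

\end{document}
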